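\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{u^{\rm sym}}
\newcommand{\ua}{u^{\rm asym}}

\begin{document}
\title{Global symmetry breaking and exchange of stability in the cubic Schr\"odinger / Gross--Pitaevskii equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing cubic nonlinear Schr\"odinger / Gross--Pitaevskii (NLS-GP) equation on the line, with a symmetric pair of attractive wells of arbitrary depth and separation. We prove that, as the squared $L^2$ norm $\cN$ increases, the ground state undergoes exactly one bifurcation, and that it is always a supercritical pitchfork. Up to phase, the energy has one minimizer for $\cN\le\cN_{cr}$ and exactly two for every $\cN>\cN_{cr}$. The asymmetric branch has no folds and no secondary bifurcations, and it is orbitally stable for all $\cN>\cN_{cr}$. All other positive bound states are unstable. No smallness, spectral gap or genericity condition is imposed, and the linear operator need not have a second eigenvalue.
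\end{abstract}

\tableofcontents

\section{Introduction}

A weak beam in a pair of identical waveguides, or a small attractive condensate in a pair of identical traps, divides itself equally between the two. At higher power it settles on one side. Self-trapping in double wells has been observed in optics \cite{KCMFW} and in Bose--Einstein condensates \cite{Albiez}. The basic model is NLS-GP with a symmetric double-well potential, and the control parameter is the particle number or optical power, $\cN$.

Aschbacher, Fr\"ohlich, Graf, Schnee and Troyer \cite{AFGST} proved, for the Hartree equation, that energy minimizers are asymmetric when $\cN$ is large. Jackson and Weinstein \cite{JW} analyzed the transition in the solvable case of two Dirac wells. Kirr, Kevrekidis, Shlizerman and Weinstein \cite{KKSW} treated local and nonlocal cubic nonlinearities in any dimension, assuming that the two lowest eigenvalues of $-\Delta+V$ are very close, as they are for distant wells. Their Theorems 4.1 and 5.1 give a symmetry breaking bifurcation at a small value $\cN_{cr}$, and an exchange of stability near it. The semiclassical regime is treated in \cite{FS}, and the dynamics near the bifurcation in \cite{MW,PP,CMMMS}. The authors of \cite{KKSW} also found numerically that the bifurcation persists when the wells are close, and they raised the problem of a theory for that regime.

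The work closest to ours is that of Kirr, Kevrekidis and Pelinovsky \cite{KKP}, on power nonlinearities in one dimension. They show that if $V$ has a nondegenerate local maximum at the origin, then the second eigenvalue of the linearization reaches zero along the symmetric branch. They obtain a pitchfork under the \emph{assumption} that this eigenvalue crosses zero transversally. Its direction and local stability depend on the signs of two further coefficients, which they determine for large separation. They report the absence of further bifurcations as a numerical observation that their methods do not reach. Kirr and Natarajan \cite{KN} extend the existence of a bifurcation to higher dimensions and describe the positive states at large frequency.

For general double wells these results leave several questions open. Is the crossing transversal? Can the pitchfork be subcritical? Can the asymmetric branch fold, bifurcate again or lose stability at intermediate $\cN$? Can the energy minimizer jump to an asymmetric state before the bifurcation point, or return to a symmetric one after it?

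We answer these questions for the local cubic equation on the line, which is the main setting of the computations in \cite{KKSW}. Our hypotheses concern only the shape of the potential. The result is a double-well counterpart of the global theory for a \emph{single} symmetric well \cite{JS,MST,FIK}.

Some of the tools are borrowed. Uniqueness is deduced from nondegeneracy by continuation, as in \cite{FL}. The odd part of a state is divided by its amplitude, as in \cite{CR}. The single-well theory uses a Pohozaev-type energy whose sign is fixed by the monotonicity of $V$; see \cite{SW,FIK}. For a double well this energy can change sign. We observe that the \emph{difference} between the energies of an asymmetric state and of its mirror image does have a sign. We then find variables in which the linearized equation yields a sum of squares, with this difference as one of the weights.

Section \ref{sec:form} gives the formulation and Section \ref{sec:apriori} the a priori bounds. Section \ref{sec:bif} constructs the two branches, and Section \ref{sec:stab} treats minimality and stability. Section \ref{sec:thr} estimates the threshold. The Appendix checks the hypotheses for standard potentials.

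The main results are Theorems \ref{th:bif} and \ref{th:stab}. Their quantitative core is the pair of inequalities
\begin{equation}\label{slopes}
\frac{d\cN}{dE}>\frac{2}{\sqrt E}\quad\text{(symmetric branch, $E\le E_*$)},\qquad
\frac{d\cN}{dE}>\frac{1}{\sqrt E}\quad\text{(asymmetric branch)},
\end{equation}
where $E$ is the frequency and $E_*$ its value at the bifurcation. The constants do not depend on the potential.

\section{Technical formulation}\label{sec:form}

We consider
\begin{equation}\label{nls}
i\partial_t\psi=H\psi-|\psi|^2\psi,\qquad H=-\partial_x^2+V(x),\qquad x\in\R,
\end{equation}
under the following hypotheses, which are in force throughout.
\begin{itemize}
\item[{\bf (H1)}] $V$ is bounded and even, $V\le0$, and $V(x)\to0$ as $|x|\to\infty$.
\item[{\bf (H2)}] For some $a>0$, $V$ is nonincreasing and nonconstant on $(0,a)$, and nondecreasing on $(a,\infty)$.
\end{itemize}
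Jumps are allowed. We write $dV$ for the distributional derivative, and differential identities are understood almost everywhere.

\medskip
\noindent{\bf Example 1:} Two identical rectangular wells with any positive gap between them.

\noindent{\bf Example 2:} The Gaussian wells of \cite[Section 6]{KKSW},
\begin{equation}\label{gauss}
V_L(x)=\frac{V_0}{\sqrt{4\pi s^2}}\left(e^{-(x-L/2)^2/4s^2}+e^{-(x+L/2)^2/4s^2}\right),\qquad V_0<0,
\end{equation}
whenever they have two minima, that is, for $L>L_c=2\sqrt2\,s$.

\noindent{\bf Example 3:} The ${\rm sech}^2$ wells of \cite{KKP}, whenever they have two minima.
\medskip

Equation \eqref{nls} is globally well posed in $H^1$ \cite{Caz} and conserves
\[
\cN[\psi]=\int_\R|\psi|^2,\qquad \cH[\psi]=\int_\R|\psi'|^2+V|\psi|^2-\tfrac12|\psi|^4 .
\]

\noindent{\bf Nonlinear bound states.} These are solutions $e^{iEt}u(x)$ with $u\in H^2(\R)$ real and nonzero, so that
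\begin{equation}\label{bs}
u''=(U-u^2)u,\qquad U=V+E .
\end{equation}
In the notation of \cite{KKSW}, $E=-\Omega$. We put $k=\sqrt E$ and $\check u(x)=u(-x)$. A \emph{positive state} is a bound state with $u>0$. It is \emph{right-leaning} if $u>\check u$ on $(0,\infty)$. The linearized operators are
\[
L_+=H+E-3u^2,\qquad L_-=H+E-u^2,
\]
with essential spectrum $[E,\infty)$. Let $n_-(L_+)$ be the number of negative eigenvalues of $L_+$. For even $u$, let $\mu$ be the bottom of the spectrum of $L_+$ on odd functions.

Since $V\le0$ and $V\not\equiv0$, the operator $H$ has a lowest eigenvalue $-E_0=-k_0^2<0$, with an eigenfunction $\psi_0>0$. Small bound states are described by the following known result.

\begin{theo}[\cite{RW}; {\cite[Proposition 1]{KKP}}]\label{th:small}
There is $r>0$ such that, for $E-E_0>0$ small, \eqref{bs} has exactly two nonzero real solutions $\pm u$ with $\|u\|_{H^2}<r$. They are even and tend to zero as $E\downarrow E_0$.
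\end{theo}

We use three standard facts.
\begin{itemize}
\item[(F1)] If $Q$ is bounded and $Q\to k^2>0$ at $+\infty$, then $h''=Qh$ has a nonzero solution decaying at $+\infty$, unique up to a factor. It satisfies $h'/h\to-k$.
\item[(F2)] If $F>0$, $F'/F\to-c<0$ and $g\to g_\infty$, then $F(x)^{-1}\int_x^\infty Fg\to g_\infty/c$.
\item[(F3)] Suppose that zero is the lowest eigenvalue of a Schr\"odinger operator on $\R$, and is isolated. After a small change of the potential in $L^\infty$, any null function still belongs to the lowest eigenvalue, and so has no zeros. The same holds for odd functions, with ``no zeros in $(0,\infty)$''.
\end{itemize}

\section{A priori bounds for positive states}\label{sec:apriori}

For a positive state define
\[
z=-u'/u,\qquad J=u'^2-Uu^2+\tfrac12u^4 .
\]
Then
\begin{equation}\label{ric}
z'=z^2-U+u^2=\frac{J}{u^2}+\frac{u^2}{2},\qquad dJ=-u^2\,dV,\qquad J(+\infty)=0 .
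\end{equation}
By (H2),
\begin{equation}\label{Jsign}
J\text{ is nondecreasing and nonconstant on }(0,a),\qquad J\ge0\text{ on }(a,\infty).
\end{equation}

\begin{prop}\label{pr:apriori}
\begin{itemize}
\item[(a)] Every positive state satisfies $0<E-E_0\le\|u\|_\infty^2$ and $|z|\le k$.
\item[(b)] Every sequence of positive states with $E_n\to E<\infty$ has a subsequence converging in $H^2$. The limit is a positive state if $E>E_0$, and is zero if $E=E_0$.
\item[(c)] For $E-E_0>0$ small there is exactly one positive state. It is even and has $\mu>0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The first claim follows from $(E-E_0)\int u\psi_0=\int u^3\psi_0$. Next, $z'\ge z^2-k^2$ on $\R$. If $z>k$ somewhere, then $z$ blows up to the right. If $z<-k$ somewhere, it blows up to the left.

(b) The constants below depend only on $V$ and on an upper bound for $E$. Integrating \eqref{ric} gives $\int_x^{x+1}u^2\le2k+k^2$. Since $|u'|\le ku$, it follows that $u\le C$.

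By \eqref{ric} and (a), $(k+z)'\ge-2k(k+z)+|V|$. Hence
\[
k+z(a)\ge e^{-2ka}\int_0^a|V|\ge\delta
\]
for a constant $\delta\in(0,k_0/2)$. On $(a,\infty)$, \eqref{ric} and $J\ge0$ give
\[
z'\ge\tfrac12u^2\ge\max(0,\,U-z^2).
\]
In particular $z\ge-k+\delta$ there. Choose $X>a$ with $|V|\le k_0\delta/2$ on $[X,\infty)$. On that interval $z'\ge k_0\delta$ as long as $z\le k-\delta$. Therefore $z\ge k-\delta\ge k_0/2$ for $x\ge X+2k/(k_0\delta)$. The same applies to $\check u$, so
\[
u+|u'|+|u''|\le Ce^{-k_0|x|/2}.
\]
The Arzel\`a--Ascoli theorem gives a subsequence converging in $H^1$, and then in $H^2$ by \eqref{bs}. The limit is a nonnegative solution, so it is positive or zero. Part (a) decides which.

(c) By (b), all positive states with $E$ near $E_0$ are small. Apply Theorem \ref{th:small}, and (F3) for the positivity of the small solution. Finally, $H+E_0$ is strictly positive on odd functions, so $\mu>0$.
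\end{proof}

\section{Global bifurcation / symmetry breaking analysis}\label{sec:bif}

This section is devoted to the following theorem.

\begin{theo}[Global symmetry breaking]\label{th:bif}
Assume {\bf (H1)--(H2)}. There is $E_*\in(E_0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] An even positive state with $\mu\ge0$ exists if and only if $E_0<E\le E_*$, and it is then unique. Call it $\us_E$. The curve $E\mapsto\us_E\in H^2$ is real analytic, tends to zero as $E\downarrow E_0$, and continues analytically past $E_*$. Along it,
\[
\mu(E)>0\ \text{ for }E<E_*,\qquad\mu(E_*)=0,\qquad\mu'(E_*)<0 .
\]
\item[(ii)] A right-leaning state exists if and only if $E>E_*$, and it is then unique. Call it $\ua_E$. The curve $E\mapsto\ua_E$ is real analytic on $(E_*,\infty)$, and $L_+$ is invertible at each of its points.
\item[(iii)] As $E\downarrow E_*$,
\[
\ua_E=\us_{E_*}+\sqrt{E-E_*}\;\phi_*+\cO(E-E_*)\quad\text{in }H^2,
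\]
where $\phi_*$ is an odd null function of $L_+$, positive on $(0,\infty)$. The only real bound states near $(\us_{E_*},E_*)$ are $\us_E$ and, for $E>E_*$, $\ua_E(\pm x)$.
\item[(iv)] The inequalities \eqref{slopes} hold, the first on $(E_0,E_*]$ and the second on $[E_*,\infty)$.
\end{itemize}
\end{theo}

We define $\cN_{cr}=\cN[\us_{E_*}]$. Part (iv) has the following immediate consequence.

\begin{cor}\label{cor:mass}
The particle number maps $\{\us_E:E_0<E\le E_*\}$ bijectively onto $(0,\cN_{cr}]$, and $\{\ua_E:E>E_*\}$ bijectively onto $(\cN_{cr},\infty)$.
\end{cor}

\begin{rmk}
The uniqueness statements concern all positive states, whether or not they are connected to the linear ground state. In particular, when the results of \cite{KKSW} or \cite{KKP} also apply, their bifurcation point on the ground state branch is $E_*$.
\end{rmk}

\subsection{The symmetric branch, up to the bifurcation}

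In Propositions \ref{pr:f}--\ref{pr:finite}, $u$ is any even positive state with $\mu\ge0$. We work on $[0,\infty)$ and put $\rho=u^2$.

Let $\phi$ be the solution of $L_+\phi=0$ that decays at $+\infty$ and is positive for large $x$. It has no zero $x_0>0$. Otherwise the odd function equal to $\phi$ on $(x_0,\infty)$ and to $0$ on $(0,x_0)$ would make the quadratic form of $L_+$ vanish. As $\mu\ge0$, it would be a null function vanishing on an interval, which is impossible. Thus $\phi(0)\ge0$. If $\mu=0$, then $\phi$ is the odd null function and $\phi(0)=0$.

Put $f=\phi/u$. Then $(\rho f')'=-2\rho^2f$, so
\begin{equation}\label{feq}
\rho f'=2\int_x^\infty\rho^2f>0,\qquad f''=2zf'-2\rho f .
\end{equation}
Define
\[
P=\int_x^\infty\rho f,\qquad\theta=P/f' .
\]
By (F1) and (F2), both $f'$ and $P$ are asymptotic to $u\phi/2k$ at infinity. Hence $f$ is bounded and $\theta\to1$.

\begin{prop}\label{pr:f}
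$L_+$ is invertible on even functions. Moreover,
\begin{equation}\label{concave}
f''\le-\rho f,\qquad0<\theta\le1,\qquad\theta(0)<1,
\end{equation}
and
\begin{equation}\label{force}
\int_0^\infty\rho\,\bigl(f-f(0)\bigr)\,dV=\tfrac12\rho(0)^2f(0)\ge0 .
\end{equation}
\end{prop}

\begin{proof}
An even null function would be a multiple of $\phi$. This would force $f'(0)=0$, contrary to \eqref{feq}.

Let $R=-\rho(f''+\rho f)=\rho^2f-2z\rho f'$. By \eqref{feq} and \eqref{ric},
\[
R'=\rho f'(\rho-2z')=-2Jf',\qquad R(0)=\rho(0)^2f(0)\ge0,\qquad R(\infty)=0 .
\]
By \eqref{Jsign}, there is $c\ge0$ with $J\le0$ on $(0,c)$ and $J\ge0$ on $(c,\infty)$. So $R$ is nondecreasing on $(0,c)$ and nonincreasing on $(c,\infty)$, and therefore $R\ge0$. Also $R\not\equiv0$, because $J\not\equiv0$. Since $f'-P=\int_x^\infty R/\rho$, we obtain \eqref{concave}. Finally $R(0)=2\int_0^\infty Jf'$, and an integration by parts gives \eqref{force}.
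\end{proof}

By the analytic implicit function theorem, $u$ lies on a locally unique curve of even bound states, parametrized by $E$. They are positive by (F3), applied to $L_-$.

\begin{prop}\label{pr:cross}
Along this curve, at the point $u$,
\begin{equation}\label{symslope}
\frac{d\cN}{dE}=\frac2k+8\int_0^\infty\theta(1-\theta)\,dx>\frac2k .
\end{equation}
If $\mu=0$, then $d\mu/dE<0$.
\end{prop}

\begin{proof}
Let $\dot u=\partial_Eu$, so that $L_+\dot u=-u$. Put $q=u\dot u$ and $y=-(\dot u/u)'$. Then
\begin{equation}\label{yeq}
(\rho y)'=\rho(2q-1),\qquad y(0)=0,\qquad y(\infty)=\frac1{2k}.
\end{equation}
The limit follows from (F2), since $\rho y=\dot uu'-\dot u'u\to0$. The Wronskian $\dot u\phi'-\dot u'\phi$ has derivative $-u\phi$ and vanishes at infinity. It therefore equals $P$, that is,
\begin{equation}\label{wr}
qf'+\rho fy=P .
\end{equation}
Let $\eta=y/f'$. From \eqref{feq}, \eqref{yeq} and \eqref{wr},
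\[
f'^2\eta'=y'f'-yf''=(2q-1)f'+2\rho fy=2P-f',\qquad\text{so}\quad\eta'=\frac{2\theta-1}{f'} .
\]
Using \eqref{wr} again,
\[
(\theta y)'=(P\eta)'=-\frac{\rho fy}{f'}+\theta(2\theta-1)=q-2\theta(1-\theta).
\]
Since $d\cN/dE=4\int_0^\infty q$, this and \eqref{concave} prove \eqref{symslope}.

Now let $\mu=0$, so that $f(0)=0$. First-order perturbation theory and \eqref{yeq} give
\begin{align}
\frac{d\mu}{dE}\int_0^\infty\phi^2&=\int_0^\infty(1-6q)\rho f^2=-3\int_0^\infty(\rho y)'f^2-2\int_0^\infty\rho f^2\nonumber\\
&=6\int_0^\infty\rho ff'^2\eta-2\int_0^\infty\rho f^2 .\label{mudot}
\end{align}
Let $G=\int_x^\infty\rho ff'^2$. By \eqref{concave}, $0<G\le-\int_x^\infty f''f'^2=f'^3/3$. In particular $G\eta$ vanishes at infinity, as it does at $0$. Also $2\theta-1\le\theta$, with strict inequality near $0$. Hence
\[
\int_0^\infty\rho ff'^2\eta=\int_0^\infty G\,\frac{2\theta-1}{f'}<\int_0^\infty\frac{G\theta}{f'}\le\frac13\int_0^\infty Pf'=\frac13\int_0^\infty\rho f^2 .
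\]
So the right side of \eqref{mudot} is negative.
\end{proof}

\begin{prop}\label{pr:finite}
$E$ is bounded by a constant depending only on $V$.
\end{prop}

\begin{proof}
The function $f$ is increasing and concave, so $f'\le(f-f(0))/x\le f/x$. Thus
\begin{equation}\label{tail}
\int_x^\infty\rho\le\frac Pf\le\frac{f'}f\le\frac1x .
\end{equation}
Since $\rho'\ge-2k\rho$, it follows that $\rho(x)\le2k/x$.

By (H2), we can fix $0<x_0<x_1<a$ with $b=-\int_{(x_0,x_1)}dV>0$. Suppose that $k$ is large, and put
\[
\nu=\bigl(k^2-\|V\|_\infty-2k/x_0\bigr)^{1/2},\qquad\kappa=2\nu-1/x_0>0 .
\]
On $[x_0,\infty)$ we have $z'\le z^2-\nu^2$. If $z<\nu$ at one point of this interval, then $z<\nu$ from there on, contrary to $z\to k$. So $z\ge\nu$, and $\omega=\rho(f-f(0))$ satisfies $\omega'\le-\kappa\omega$ on $[x_0,\infty)$. The positive part of $dV$ on $(0,\infty)$ is carried by $[a,\infty)$ and has mass at most $\|V\|_\infty$. By \eqref{force},
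\[
0\le\int_0^\infty\omega\,dV\le\omega(x_1)\left(-b+\|V\|_\infty e^{-\kappa(a-x_1)}\right).
\]
This fails for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bif}(i) and of the first inequality in \eqref{slopes}]
Take an even positive state with $\mu\ge0$ and frequency $E_1$. Along the curve through it, $\mu>0$ for $E$ slightly below $E_1$, by continuity or by Proposition \ref{pr:cross}. Let $(E_-,E_1)$ be the largest interval on which the curve continues with $\mu>0$.

Suppose that $E_->E_0$. By Proposition \ref{pr:apriori}(b), the curve accumulates, as $E\downarrow E_-$, at an even positive state with $\mu\ge0$. By local uniqueness it continues through that state. If $\mu(E_-)=0$, then $\mu<0$ just to the right of $E_-$ by Proposition \ref{pr:cross}, which is false. If $\mu(E_-)>0$, the interval was not maximal. Hence $E_-=E_0$.

Any two such curves agree near $E_0$ by Proposition \ref{pr:apriori}(c). By local uniqueness they agree on their common interval. So the even positive states with $\mu\ge0$ form a single graph over an interval with left endpoint $E_0$. The right endpoint $E_*$ is finite by Proposition \ref{pr:finite}, and belongs to the interval by compactness. We have $\mu(E_*)=0$, since otherwise the interval could be extended. The remaining claims follow from Propositions \ref{pr:apriori}(b) and \ref{pr:cross}.
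\end{proof}

\subsection{The asymmetric branch}

Write $u=v+\sqrt\lambda\,w$, with $v\in H^2_{\rm even}$, $w\in H^2_{\rm odd}$ and $w'(0)=1$. For $\lambda>0$, equation \eqref{bs} is equivalent to
\begin{equation}\label{sys}
v''=(U-v^2-3\lambda w^2)v,\qquad w''=(U-3v^2-\lambda w^2)w,\qquad w'(0)=1 .
\end{equation}
This system makes sense for every real $\lambda$. We call a solution $(v,w,\lambda,E)$ \emph{admissible} if
\[
\lambda\ge0,\qquad w>0\text{ on }(0,\infty),\qquad v+\sqrt\lambda\,w>0\text{ on }\R .
\]
Admissible solutions with $\lambda>0$ correspond one-to-one to right-leaning states, with $\lambda=u'(0)^2$. Indeed, the odd part of such a state is a nonzero solution of a linear second-order equation, so $u'(0)>0$. An admissible solution with $\lambda=0$ consists of an even positive state with $\mu=0$ and its odd null function. By Theorem \ref{th:bif}(i) there is exactly one of these, and it has $E=E_*$.

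For an admissible solution define, on $(0,\infty)$,
\begin{gather*}
\sigma=v^2+\lambda w^2,\qquad m=v^2-\lambda w^2,\qquad Z=-\frac{v'}v-\frac{w'}w,\qquad\gamma=\frac{w'}w-\frac{v'}v,\\
j=\frac{v'w'}{vw}-U+\sigma=\frac{Z^2-\gamma^2}4-U+\sigma .
\end{gather*}
Note that $\sigma\ge m=u\check u>0$ and $\cN=2\int_0^\infty\sigma$. The meaning of $j$ is that $J(x)-J(-x)=4\sqrt\lambda\,vwj$. We have $x\gamma\to1$ and $xZ\to-1$ as $x\to0$. By (F1), $\gamma\to0$ and $Z\to2k$ as $x\to\infty$.

The system \eqref{sys} reads $v''=(U-2\sigma+m)v$ and $w''=(U-2\sigma-m)w$. Differentiating the definitions gives
\begin{equation}\label{first}
\sigma'=-Z\sigma-\gamma m,\qquad m'=-Zm-\gamma\sigma,\qquad\gamma'=Z\gamma-2m,\qquad Z'=2j+\gamma^2+2\sigma .
\end{equation}
The quantities $\sigma$ and $m$ can be eliminated:
\begin{align}
(j+V)'&=Zj,\label{A}\\
Z'&=4j+2U-\tfrac12Z^2+\tfrac32\gamma^2,\label{B}\\
\gamma''&=\gamma\,(6j+2\gamma^2+4U).\label{C}
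\end{align}
To obtain \eqref{A}, substitute \eqref{first} in $(j+V)'=\frac12(ZZ'-\gamma\gamma')+\sigma'$. Equation \eqref{B} follows from the last equation of \eqref{first} and the relation $Z^2+4\sigma=4j+\gamma^2+4U$. For \eqref{C}, use the same relation in
\[
\gamma''=Z'\gamma+Z\gamma'-2m'=\gamma\,(2j+\gamma^2+Z^2+4\sigma).
\]

The shape of the potential enters through the next proposition.

\begin{prop}\label{pr:signs}
For an admissible solution, $j\ge0$, and $j>0$ on some interval. Moreover,
\begin{equation}\label{gam}
\gamma>0,\qquad\gamma'\le-\gamma^2,\qquad\lim_{x\to\infty}m/\gamma=2k .
\end{equation}
\end{prop}

\begin{proof}
The function $vwj=v'w'+(\sigma-U)vw$ tends to zero at $0$ and at $\infty$. By \eqref{A}, $d(vwj)=-vw\,dV$. So it is nondecreasing and nonconstant on $(0,a)$, and nonincreasing on $(a,\infty)$. This proves the claims on $j$.

By \eqref{first}, $vw\gamma=2\int_x^\infty mvw>0$. The limit in \eqref{gam} follows from (F1) and (F2), because $m=u\check u$.

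Let $M=m^2-m\gamma Z-\gamma^2\sigma$. From \eqref{first},
\begin{align*}
(m^2)'&=-2Zm^2-2m\gamma\sigma,\\
(m\gamma Z)'&=-2Zm^2-Z\gamma^2\sigma+m\gamma^3+2m\gamma\sigma+2jm\gamma,\\
(\gamma^2\sigma)'&=Z\gamma^2\sigma-m\gamma^3-4m\gamma\sigma .
\end{align*}
Hence $M'=-2jm\gamma\le0$. As $M(\infty)=0$, we get $M\ge0$. So $m-Z\gamma\ge\gamma^2\sigma/m\ge\gamma^2$, and $-\gamma'=2m-Z\gamma\ge\gamma^2$.
\end{proof}

A \emph{variation} is a solution $(\dot v,\dot w,\dot\lambda,\eps)\in H^2_{\rm even}\times H^2_{\rm odd}\times\R^2$ of the linearization of \eqref{sys}, where $\eps$ is the variation of $E$. A dot denotes the resulting first variation of any quantity. We abbreviate
\[
p=\partial j,\qquad\zeta=\dot Z,\qquad\Gamma=\dot\gamma/\gamma,\qquad\chi=\gamma\dot\gamma,
\]
where $\partial j$ is the first variation of $j$. The following inequality is the main step of the paper.

\begin{prop}\label{pr:sos}
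Every variation at an admissible solution satisfies
\begin{equation}\label{sos}
\eps\,\dot\cN\ \ge\ \frac{\eps^2}k+\int_0^\infty\left[\,j\zeta^2+\bigl(2p+\tfrac32\chi\bigr)^2+\tfrac78\chi^2\right]dx .
\end{equation}
If $\eps=0$, the variation is zero. If $\eps=1$, then $\dot\cN>1/k$.
\end{prop}

\begin{proof}
\emph{Step 1: a pointwise inequality.} Equations \eqref{first}--\eqref{C} follow from \eqref{sys} by algebra and differentiation in $x$. Their linearizations therefore hold for every variation. Those of \eqref{A}--\eqref{C} are
\begin{align}
p'&=Zp+j\zeta,\label{A1}\\
\zeta'&=4p+2\eps-Z\zeta+3\chi,\label{B1}\\
(\gamma^2\Gamma')'&=\gamma^2(6p+4\chi+4\eps).\label{C1}
\end{align}
In \eqref{C1} we used $(\gamma^2\Gamma')'=\gamma\dot\gamma''-\gamma''\dot\gamma$. The last two equations of \eqref{first} give
\begin{equation}\label{D1}
\gamma\Gamma'=\gamma\zeta-2\dot m+2m\Gamma,\qquad\zeta'=2p+2\chi+2\dot\sigma .
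\end{equation}
Define
\[
\Phi=p\zeta+\tfrac12\gamma^2\Gamma\Gamma'-\tfrac34\gamma^3\Gamma^2-\eps\zeta .
\]
Its four terms satisfy
\begin{align*}
(p\zeta)'&=j\zeta^2+4p^2+3p\chi+2\eps p,\\
\tfrac12(\gamma^2\Gamma\Gamma')'&=\tfrac12(\gamma\Gamma')^2+3p\chi+2\chi^2+2\eps\chi,\\
-\tfrac34(\gamma^3\Gamma^2)'&\ge\tfrac94\chi^2-\tfrac32\chi\,\gamma\Gamma',\\
-\eps\zeta'&=-2\eps p-2\eps\chi-2\eps\dot\sigma .
\end{align*}
The third line uses $\gamma'\le-\gamma^2$. Adding and completing squares, we find
\begin{equation}\label{point}
\Phi'+2\eps\dot\sigma\ \ge\ j\zeta^2+\bigl(2p+\tfrac32\chi\bigr)^2+\tfrac12\bigl(\gamma\Gamma'-\tfrac32\chi\bigr)^2+\tfrac78\chi^2 .
\end{equation}

\emph{Step 2: boundary values.} Let $\alpha=\dot v/v$ and $\beta=\dot w/w$. Then
\[
\zeta=-\alpha'-\beta',\qquad\dot\gamma=\beta'-\alpha',\qquad p=\tfrac12(Z\zeta-\gamma\dot\gamma)-\eps+\dot\sigma,
\]
and
\[
\Phi=(p-\eps)\zeta+\tfrac12\dot\gamma\,(\gamma\Gamma')-\tfrac34\gamma\dot\gamma^2 .
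\]
The linearized system says that
\[
(v^2\alpha')'=v^2(\eps-2\dot\sigma+\dot m),\qquad(w^2\beta')'=w^2(\eps-2\dot\sigma-\dot m).
\]
The Wronskians $v^2\alpha'$ and $w^2\beta'$ vanish at $0$ and at $\infty$. The functions $\dot\sigma$ and $\dot m$ are bounded and tend to zero at infinity.

Integrating from $0$ shows that $\alpha',\beta'=\cO(x)$ as $x\to0$. So $\zeta$ and $\dot\gamma$ are $\cO(x)$, while $p$ and, by \eqref{D1}, $\gamma\Gamma'$ are bounded. Hence $\Phi(0+)=0$.

Integrating from $\infty$ and using (F2) shows that $\alpha',\beta'\to-\eps/2k$. So $\zeta\to\eps/k$, $\dot\gamma\to0$ and $p\to0$. By \eqref{D1} and \eqref{gam}, $\gamma\Gamma'\to0$. Hence $\Phi(\infty)=-\eps^2/k$.

Since $\dot\cN=2\int_0^\infty\dot\sigma$, integration of \eqref{point} proves \eqref{sos}.

\emph{Step 3: consequences.} Let $\eps=0$. As $j\ge0$, \eqref{sos} gives $\chi=p=0$ and $j\zeta^2=0$. Thus $\zeta$ vanishes on an interval. It solves $\zeta'=-Z\zeta$ by \eqref{B1}, so $\zeta\equiv0$. Now \eqref{D1} gives $\dot m=\dot\sigma=0$, and $2v^2=\sigma+m$ gives $\dot v=0$. Next, $\beta'=0$ and $\dot w'(0)=0$ give $\dot w=0$. Finally $2\lambda w^2=\sigma-m$ gives $\dot\lambda=0$.

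If $\eps=1$, then \eqref{C1} shows that $p$ and $\chi$ cannot both vanish identically. So the integral in \eqref{sos} is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bif}(ii)--(iv)]
\emph{Local continuation.} The system \eqref{sys} defines an analytic map into $L^2_{\rm even}\times L^2_{\rm odd}\times\R$. Its derivative in $(v,w,\lambda)$ is a compact perturbation of the isomorphism $(-\partial_x^2+E)\oplus(-\partial_x^2+E)\oplus1$. At an admissible solution it is injective by Proposition \ref{pr:sos}, and hence invertible. So the nearby solutions form an analytic curve parametrized by $E$. By (F3), applied to $L_-$ and to the equation for $w$, those with $\lambda\ge0$ are admissible.

This applies in particular at $E_*$, where $\lambda=0$. We claim that $\lambda'(E_*)\ne0$. Otherwise, differentiating \eqref{sys} would give
\[
L_+\dot v=-v,\qquad L_+\dot w=-(1-6v\dot v)w .
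\]
The first equation says that $\dot v=\partial_E\us_E$. Pairing the second with $w$ then gives $\mu'(E_*)=0$, contrary to (i).

\emph{Compactness.} Take admissible solutions with $E_n\to E\in(E_0,\infty)$. By Proposition \ref{pr:apriori}(b), a subsequence of $u_n=v_n+\sqrt{\lambda_n}\,w_n$ converges in $H^2$ to a positive state. Then $v_n$ and $\lambda_n=u_n'(0)^2$ converge. The coefficients $V+E_n-3v_n^2-\lambda_nw_n^2$ converge uniformly, so the solutions $w_n$ of the initial value problem converge in $C^1_{\rm loc}$. These coefficients exceed $E_0/2$ outside a fixed interval, so the $w_n$ decay exponentially, uniformly in $n$, by comparison. Hence $w_n$ converges in $H^2$. Its limit is a nonzero solution which is nonnegative on $(0,\infty)$, and so is positive there. The limiting solution is therefore admissible.

\emph{Global continuation.} Start from any admissible solution with $\lambda>0$, at a frequency $E_1$. Continue it to a maximal interval $(E_-,E_1]$ on which it is admissible with $\lambda>0$. By Proposition \ref{pr:apriori}(c), $E_->E_0$. By compactness and local uniqueness, the curve passes through an admissible solution at $E_-$. By maximality this solution has $\lambda=0$. Therefore $E_-=E_*$, and near $E_*$ the curve is the local one constructed above.

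It follows that there is no right-leaning state for $E\le E_*$, and at most one for each $E>E_*$. Since $\lambda'(E_*)\ne0$, it also follows that $\lambda'(E_*)>0$. The curve leaving $E_*$ continues to all $E>E_*$, by compactness and because $\lambda$ cannot vanish again.

For $\lambda>0$, the map $(v,w,\lambda)\mapsto u$ is a local diffeomorphism. A nonzero null function of $L_+$ would thus give a nonzero variation with $\eps=0$. So $L_+$ is invertible, and (ii) is proved. The second inequality in \eqref{slopes} is the case $\eps=1$ of Proposition \ref{pr:sos}. This completes (iv).

The expansion in (iii) holds with $\phi_*=\sqrt{\lambda'(E_*)}\,w$. A real bound state $u$ near the bifurcation point is positive by (F3). If it is even, it equals $\us_E$ by local uniqueness. If not, $d=u-\check u$ is a nonzero odd solution of
\begin{equation}\label{deq}
-d''+Ud=(u^2+u\check u+\check u^2)\,d .
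\end{equation}
The operator in \eqref{deq} is close to $L_+$ at $\us_{E_*}$. By (F3), $d$ has no zero in $(0,\infty)$. So $u$ or $\check u$ is right-leaning, and equals $\ua_E$ by (ii).
\end{proof}

\section{Exchange of stability for all particle numbers}\label{sec:stab}

\begin{defin}
A bound state $u$ is \emph{orbitally stable} if for each $\epsilon>0$ there is $\delta>0$ such that every solution of \eqref{nls} with $\|\psi(0)-u\|_{H^1}<\delta$ satisfies $\inf_\vartheta\|\psi(t)-e^{i\vartheta}u\|_{H^1}<\epsilon$ for all $t$.
\end{defin}

Using Corollary \ref{cor:mass}, define a set $\cG_\cN$ of states with particle number $\cN$. For $\cN\le\cN_{cr}$ it consists of the single state $\us_E$ with $E\le E_*$. For $\cN>\cN_{cr}$ it consists of the pair $\ua_E(\pm x)$.

\begin{theo}[Global exchange of stability]\label{th:stab}
Assume {\bf (H1)--(H2)}. For every $\cN>0$:
\begin{itemize}
\item[(i)] The minimizers of $\cH$ at particle number $\cN$ are exactly the functions $e^{i\vartheta}u$ with $u\in\cG_\cN$.
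\item[(ii)] Each $u\in\cG_\cN$ is orbitally stable. This includes the case $\cN=\cN_{cr}$.
\item[(iii)] Every other positive state with particle number $\cN$ has $n_-(L_+)\ge2$ and is unstable. In particular, all even positive states with $\cN>\cN_{cr}$ are unstable.
\end{itemize}
\end{theo}

For (iii) we use a known criterion, in the form stated in \cite[Theorem 5.2]{KKSW}.

\begin{theo}[\cite{Jones,Gr,GSS}]\label{th:inst}
If $L_-\ge0$ and $n_-(L_+)\ge2$, then the linearization of \eqref{nls} at $u$ has an exponentially growing solution, and $u$ is not orbitally stable.
\end{theo}

The condition $L_-\ge0$ holds for every positive state, since $L_-u=0$.

\begin{prop}\label{pr:index}
A positive state with particle number $\cN$ and $n_-(L_+)\le1$ belongs to $\cG_\cN$.
\end{prop}

\begin{proof}
Suppose that $u$ is even. Since $\langle u,L_+u\rangle=-2\int u^4<0$, the operator $L_+$ has a negative eigenvalue on even functions. So $\mu\ge0$, and Theorem \ref{th:bif}(i) applies.

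Otherwise $d=u-\check u$ is a nonzero solution of \eqref{deq}, and its zeros are simple. Suppose that it has a zero in $(0,\infty)$. Being odd, $d$ is then positive on a nodal interval in each half-line. The restriction of $d$ to either interval $I$, extended by zero, lies in $H^1$. The quadratic form of $L_+$ takes on it the value
\[
\int_I(u\check u+\check u^2-2u^2)\,d^2<0 .
\]
The two intervals are disjoint, so $n_-(L_+)\ge2$, a contradiction. Hence $u$ or $\check u$ is right-leaning, and Theorem \ref{th:bif}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}]
Part (iii) follows from Proposition \ref{pr:index} and Theorem \ref{th:inst}.

We recall the standard proof that minimizing sequences are precompact. Let $I(\cN)$ be the infimum of $\cH$ at particle number $\cN$, and let $I_0(\cN)=-\cN^3/48$ be its value for $V=0$. Testing with the free soliton gives $I<I_0$. Multiplying test functions by constants shows that $I(\cN)/\cN$ is nonincreasing. A minimizing sequence is bounded in $H^1$ by the Gagliardo--Nirenberg inequality. Suppose that a weak limit has particle number $\cN-\ell$. By the Brezis--Lieb lemma \cite{BL} and the decay of $V$,
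\[
I(\cN)\ge I(\cN-\ell)+I_0(\ell)\ge\frac{\cN-\ell}{\cN}\,I(\cN)+\frac\ell\cN\,I_0(\cN).
\]
So $\ell=0$. The subsequence then converges in $L^2$ and $L^4$, and hence in $H^1$, to a minimizer.

The modulus of a minimizer is again a minimizer, so it is a positive state $u$. The minimizer is a constant multiple of $u$, since the lowest eigenvalue of $H-u^2$ is simple. The second-order condition gives $L_+\ge0$ on $\{u\}^\perp$, so $n_-(L_+)\le1$. By Proposition \ref{pr:index}, $u\in\cG_\cN$. Since $\cH$ is invariant under reflection, this proves (i).

For (ii) we follow \cite{CL}. Precompactness of minimizing sequences and conservation of $\cH$ and $\cN$ imply that solutions starting near the set of minimizers remain near it. By (i), this set is one circle or two disjoint circles. A solution is continuous in $H^1$, so it stays near the circle where it started.
\end{proof}

\section{Estimates of the symmetry breaking threshold}\label{sec:thr}

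For distant wells, $\cN_{cr}$ is given by the asymptotic formula of \cite[Theorem 4.1]{KKSW}. The following bounds hold at any separation.

\begin{prop}\label{pr:thr}
\begin{itemize}
\item[(a)] $4\bigl(\sqrt{E_*}-\sqrt{E_0}\bigr)<\cN_{cr}\le6\sqrt{E_*}$.
\item[(b)] $\int_0^\infty e^{-2\sqrt{E_*}\,x}\,dV\le0$.
\item[(c)] Suppose that $V\in C^2$ has bounded derivatives and that $V''(x)\le-A+Bx^2$ on $\R$, with $A,B>0$. Then $E_*\le E_0+3B/(2A)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $u=\us_{E_*}$ and $k=\sqrt{E_*}$.

(a) The lower bound is the integral of \eqref{symslope}. By \eqref{ric}, $\int_0^{1/k}u^2\le z(1/k)+k\le2k$. By \eqref{tail}, $\int_{1/k}^\infty u^2\le k$.

(b) Here $f(0)=0$. The function $h=e^{2kx}\rho f$ is increasing, because $z\le k$ and $f'>0$. By (H2), $(h(x)-h(a))\,dV\ge0$ on $(0,\infty)$. So \eqref{force} gives
\[
0=\int_0^\infty he^{-2kx}\,dV\ge h(a)\int_0^\infty e^{-2kx}\,dV .
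\]

(c) We test $\mu\ge0$ on the odd functions $u'$ and $xu$. Since $L_+u'=-V'u$,
\[
0\le2\langle u',L_+u'\rangle=\int_\R V''u^2\le-A\,\cN_{cr}+B\int_\R x^2u^2 .
\]
Since $L_+=3L_--2(H+E_*)$ and $\langle xu,L_-xu\rangle=\cN_{cr}$,
\[
0\le\langle xu,L_+xu\rangle\le3\,\cN_{cr}-2(E_*-E_0)\int_\R x^2u^2 .
\]
The two inequalities together prove (c).
\end{proof}

These bounds determine the rate at which the threshold diverges when two Gaussian wells merge.

\begin{cor}\label{cor:gauss}
For the potential \eqref{gauss}, Theorems \ref{th:bif} and \ref{th:stab} hold for every $L>L_c=2\sqrt2\,s$. There are constants $c,C>0$ such that, for $L-L_c>0$ small,
\[
c\,(L-L_c)^{-1/2}\le\cN_{cr}(L)\le C\,(L-L_c)^{-1/2}.
\]
\end{cor}

The proof is in the Appendix. The range of $L$ is optimal: for $L\le L_c$ the potential is a single well, and the symmetric branch does not bifurcate \cite{JS}.

\section{Concluding remarks}

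For the cubic equation on the line, the local diagram found in \cite{KKSW} for distant wells describes all stable positive states, at every particle number, for every potential satisfying (H1)--(H2). This does not follow from symmetry alone. For the nonlinearity $|\psi|^{2r}\psi$ with $r>(3+\sqrt{13})/2$ and distant wells, the asymmetric states are unstable near the bifurcation \cite{KKP}. With a defocusing quintic correction, computations show that symmetry is restored at higher power \cite{CMMMS}.

Our proof uses one space dimension and the local cubic nonlinearity in an essential way. It does not extend the results of \cite{KKSW} in higher dimensions or for nonlocal kernels. Nor does it count the unstable positive states, which may bifurcate among themselves \cite{KN}.

\section{Appendix: examples of double wells}

For $V=-{\rm sech}^2(x-s)-{\rm sech}^2(x+s)$ and $x>0$, the derivative $V'$ has the sign of $2+\cosh2x\cosh2s-\cosh^22s$ \cite{KKP}. This expression increases with $x$, so (H2) holds exactly when $\cosh2s>2$.

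\begin{proof}[Proof of Corollary \ref{cor:gauss}]
The potential $V_L$ is a negative multiple of $e^{-x^2/4s^2}\cosh(Lx/4s^2)$. Therefore
\[
V_L'=\frac{|V_L|}{2s^2}\,g_L,\qquad g_L(x)=x-\frac L2\tanh\frac{Lx}{4s^2}.
\]
On $[0,\infty)$, $g_L$ is strictly convex and tends to infinity, with $g_L(0)=0$ and $g_L'(0)=1-L^2/L_c^2$. So (H2) holds exactly when $L>L_c$.

Let $\tau=L-L_c>0$ be small. The constants $c,C>0$ below are independent of $\tau$, and $c\le E_0\le C$. We have $V_L''(0)\le-c\tau$, $V_L'''(0)=0$ and $|V_L''''|\le C$. So $V_L''\le-c\tau+Cx^2$, and Proposition \ref{pr:thr}(c) gives $E_*\le C/\tau$.

Next, $g_{L_c}$ is positive on $(0,\infty)$ and at least $cx^3$ on $[0,1]$, while $|\partial_Lg_L|\le Cx$. Hence
\[
V_L'(x)\ge c\,x^3\,{\bf 1}_{[0,1]}(x)-C\tau x\qquad(x>0).
\]
Since $E_*>E_0\ge c$, Proposition \ref{pr:thr}(b) gives $cE_*^{-2}\le C\tau E_*^{-1}$. Thus $E_*\ge c/\tau$. Proposition \ref{pr:thr}(a) completes the proof.
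\end{proof}

\end{document}
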